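\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\title{A short proof of pointwise estimates of weighted Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dall'Ara's pointwise bound for weighted Bergman
kernels in $\C^n$ whose weighted Kohn Laplacian is coercive. The bound comes
out in a stronger form, with explicit constants and fewer hypotheses.

The idea is to control an off-diagonal value of the kernel by diagonal values
of the kernels of two perturbed weights. This takes one orthogonal projection
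and one application of H\"ormander's inequality, for the unperturbed weight.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and previous results}
Given a $C^2$ weight $\varphi:\C^n\to\R$, let $K_\varphi$ be the reproducing
kernel of the space of entire functions that are square-integrable against
$e^{-2\varphi}$. On the diagonal, $K_\varphi$ solves an extremal problem and is
easy to bound from above. We are concerned with its decay away from the
diagonal.

Exponential decay was proved by Christ \cite{christ} for $n=1$ (see also
\cite{marzo}), and by Delin \cite{delin} and Lindholm \cite{lindholm} for
strictly plurisubharmonic weights in $\C^n$. Dall'Ara replaced strict
plurisubharmonicity with the coercivity condition $\Box_\varphi\geq\kappa^{-2}$
on the weighted Kohn Laplacian. Put
\begin{equation}\label{rho}
\rho(z):=\sup\Big\{r>0:\ \sup_{B(z,r)}\Delta\varphi\leq r^{-2}\Big\},
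\end{equation}
and let $d_\kappa$ be the distance of the metric $\kappa^{-2}|dz|^2$. The main
theorem of \cite{dallara} (Theorem 17 in the arXiv version) states that, for
some $C,\eps>0$,
\begin{equation}\label{old}
|K_\varphi(z,w)|\leq C e^{\varphi(z)+\varphi(w)}\,\frac{\kappa(z)}{\rho(z)}\,
\frac{e^{-\eps d_\kappa(z,w)}}{\rho(z)^n\rho(w)^n}\qquad\forall z,w\in\C^n.
\end{equation}
Besides coercivity, it assumes that $\kappa\geq\rho$ is a bounded radius
function (Definition \ref{radius-dfn} below), and that $\varphi$ is
\emph{admissible}. This means that $\varphi$ is plurisubharmonic, that
$\sup_{B(z,r)}\Delta\varphi$ is doubling in $r$, uniformly in $z$, and that
$\inf_z\sup_{B(z,c)}\Delta\varphi>0$ for some $c>0$.

The proof in \cite{dallara} inverts $\Box_\varphi$ and shows that the inverse
decays by Agmon's method \cite{agmon}. It then reaches the kernel through a
Caccioppoli inequality, bounded local potentials for $i\partial\dbar\varphi$,
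and Kerzman's test functions. In a related theorem on Hermitian manifolds,
Berger, Dall'Ara and Son \cite{bds} replace the last two tools with a mean value
inequality, and keep the others. There are two further routes to estimates of
this type. One uses twisted $L^2$ estimates for $\dbar$, as in
\cite{delin,bc,sv}; see \cite{lwz} for recent results and references. The other
is the Combes--Thomas method \cite{ct}, which Faure \cite[Section 7]{faure} has
recently carried out for quadratic forms of first order operators with a spectral
gap. Each of these routes requires an estimate for a differential operator, or
for its inverse, into which an exponential weight has been inserted.

\subsection{Our results}
We show that no such estimate is needed. If $\Box_\varphi\geq\kappa^{-2}$, and
$b$ is a bounded real Lipschitz function with $\kappa|\dbar b|\leq\delta<1$, then
(Proposition \ref{key})
\begin{equation}\label{twisted}
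|K_\varphi(z,w)|\leq\frac{1+\delta^2}{1-\delta^2}\,
\sqrt{K_{\varphi+b}(z,z)\,K_{\varphi-b}(w,w)}\qquad\forall z,w\in\C^n.
\end{equation}
For $b=0$ this is the Cauchy--Schwarz inequality. Taking for $b$ a truncated
multiple of $d_\kappa(z,\cdot)$, we obtain (Theorem \ref{main})
\begin{equation}\label{new}
|K_\varphi(z,w)|\leq \frac{21\,n!}{\pi^n}\,e^{\varphi(z)+\varphi(w)}\,
\frac{e^{-d_\kappa(z,w)/A}}{\rho(z)^n\rho(w)^n}\qquad\forall z,w\in\C^n,
\end{equation}
where $A$ is the constant of the radius function $\kappa$. Since
$\kappa\geq\rho$, this implies \eqref{old}, and shows that the factor
$\kappa/\rho$ can be dropped. Neither the admissibility of $\varphi$ nor the
boundedness of $\kappa$ is used.

\subsection{Structure of the paper and sources of the method}
Section \ref{prel} fixes the notation. Sections \ref{coerc-sec},
\ref{radius-sec} and \ref{diag-sec} contain one lemma each: H\"ormander's
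inequality \cite{hormander}, the Lipschitz property of $d_\kappa$, and the
diagonal bound. All three are standard and have counterparts in \cite{dallara}.
We prove them in full, so that only textbook facts are taken for granted.
Inequalities \eqref{twisted} and \eqref{new} are proved in Sections
\ref{key-sec} and \ref{main-sec}.

The truncated distance is Agmon's device, and is also used in \cite{dallara}.
From Berndtsson and Charpentier \cite{bc} we borrow the observation that
multiplication by an exponential turns orthogonality to holomorphic functions
for one weight into orthogonality for another. They use it to pass to a
perturbed weight, and estimate $\dbar$ there. We go in the opposite direction:
we project with respect to $\varphi+b/2$, where we need no estimate at all, and
return to $\varphi$. This projection amounts to inverting a Toeplitz operator, a
tool that Liu, Wang and Zeng \cite{lwz} use, with Schur estimates, to compare the
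kernels of two weights. The step that we have not found in the literature is
Proposition \ref{key}, with its use of identity \eqref{flip}.

\subsection{Further directions}
It is suggested in \cite{dallara} that sharper bounds may come from
matrix-valued coercivity. Lemma \ref{hormander} and Proposition \ref{key} hold,
with the same proofs, when $\kappa$ takes values in the positive definite
Hermitian matrices and the condition on $b$ reads $|\kappa\dbar b|\leq\delta$.
Finding the best such $\kappa$ for a given weight is a separate problem, which
we do not address.

\section{Preliminaries}\label{prel}

\subsection{Weighted Bergman spaces and kernels}
For a continuous $\psi:\C^n\to\R$, let $L^2(\psi)$ be the Hilbert space with
scalar product $(f,g)_\psi=\int_{\C^n}f\overline g\,e^{-2\psi}$ (Lebesgue
measure) and norm $\|\cdot\|_\psi$. Let $A^2(\psi)$ be its subspace of entire
functions. By the mean value property, $A^2(\psi)$ is closed and point
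evaluations are continuous on it. The \emph{weighted Bergman kernel} is
determined by $K_\psi(\cdot,z)\in A^2(\psi)$ and
\[
h(z)=(h,K_\psi(\cdot,z))_\psi\qquad\forall h\in A^2(\psi).
\]
Thus $K_\psi(z,w)=\overline{K_\psi(w,z)}$, and $K_\psi(z,z)$ is \emph{the
smallest constant} for which
\begin{equation}\label{extremal}
|h(z)|^2\leq K_\psi(z,z)\,\|h\|_\psi^2\qquad\forall h\in A^2(\psi).
\end{equation}
Adding a bounded continuous function to $\psi$ leaves the sets $L^2(\psi)$ and
$A^2(\psi)$ unchanged.

\subsection{The weighted $\dbar$-complex}
From now on $\varphi:\C^n\to\R$ is a fixed $C^2$ function. Forms are normed
coefficientwise, so that $|\sum_j\alpha_jd\overline z_j|^2=\sum_j|\alpha_j|^2$,
and $|\dbar b|=\frac12|\nabla b|$ for real $b$. In the complex
\[
L^2(\varphi)\stackrel{\dbar}{\longrightarrow}L^2_{(0,1)}(\varphi)
\stackrel{\dbar}{\longrightarrow}L^2_{(0,2)}(\varphi)
\]
derivatives are taken in the sense of distributions, and the two operators have
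their maximal domains $\D_0(\dbar)$ and $\D_1(\dbar)$. Both are closed and
densely defined. The first has kernel $A^2(\varphi)$. We denote its Hilbert
space adjoint by $\dbar^*_\varphi$; the range of $\dbar^*_\varphi$ is therefore
dense in $A^2(\varphi)^\perp$.

\section{Coercivity of weighted Kohn Laplacians}\label{coerc-sec}

The weighted Kohn Laplacian enters only through its quadratic form.

\begin{dfn}
Let $\kappa:\C^n\to(0,+\infty)$ be measurable. The operator $\Box_\varphi$ is
\emph{$\kappa^{-1}$-coercive} if
\[
\|\kappa^{-1}\alpha\|_\varphi^2\leq\|\dbar\alpha\|_\varphi^2
+\|\dbar^*_\varphi\alpha\|_\varphi^2
\qquad\forall\alpha\in\D_1(\dbar)\cap\D(\dbar^*_\varphi).
\]
\end{dfn}

\begin{lem}\label{hormander}
If $\Box_\varphi$ is $\kappa^{-1}$-coercive and $f\in\D_0(\dbar)$ is orthogonal
to $A^2(\varphi)$, then $\|f\|_\varphi\leq\|\kappa\dbar f\|_\varphi$.
\end{lem}

\begin{proof}
We may assume that the right-hand side is finite. Take
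$\beta\in\D(\dbar^*_\varphi)$ and let $\alpha$ be its orthogonal projection onto
the $\dbar$-closed forms. Then $\beta-\alpha$ is orthogonal to the range of
$\dbar$, so $\alpha\in\D(\dbar^*_\varphi)$ and
$\dbar^*_\varphi\alpha=\dbar^*_\varphi\beta$. Since $\dbar\alpha=0$, coercivity
gives
\[
|(f,\dbar^*_\varphi\beta)_\varphi|=|(\dbar f,\alpha)_\varphi|
\leq\|\kappa\dbar f\|_\varphi\|\kappa^{-1}\alpha\|_\varphi
\leq\|\kappa\dbar f\|_\varphi\|\dbar^*_\varphi\beta\|_\varphi.
\]
Now let $\dbar^*_\varphi\beta$ tend to $f$.
\end{proof}

\section{Radius functions and their distances}\label{radius-sec}

\begin{dfn}\label{radius-dfn}
A Borel function $\kappa:\C^n\to(0,+\infty)$ is a \emph{radius function} with
constant $A$ if
\[
A^{-1}\kappa(x)\leq\kappa(y)\leq A\kappa(x)\qquad\text{whenever }|y-x|<\kappa(x).
\]
The distance $d_\kappa(x,y)$ is the infimum of
$\int|\gamma'(t)|\,\kappa(\gamma(t))^{-1}dt$ over all piecewise $C^1$ curves
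$\gamma$ from $x$ to $y$.
\end{dfn}

\begin{lem}\label{distance}
Let $\kappa$ be a radius function with constant $A$, and fix $z,w\in\C^n$. The
function
\[
b(x):=A^{-1}\min\{d_\kappa(z,x),\,d_\kappa(z,w)\}
\]
is bounded and Lipschitz. It satisfies $|b-b(x)|\leq1$ on every ball
$B(x,\kappa(x))$, and $\kappa|\dbar b|\leq\frac12$ almost everywhere.
\end{lem}

\begin{proof}
If $|y-x|<\kappa(x)$, integration along the segment from $x$ to $y$ gives
\[
|b(y)-b(x)|\leq A^{-1}d_\kappa(x,y)\leq\frac{|y-x|}{\kappa(x)}\leq1.
\]
As $\kappa^{-1}$ is locally bounded, $b$ is locally Lipschitz, and
$|\nabla b|\leq\kappa^{-1}$ wherever $b$ is differentiable. It remains to see
that $b$ is constant outside a ball, that is, that $d_\kappa(z,x)\to\infty$ as
$x\to\infty$. This is clear for bounded $\kappa$. In general, every $y$
satisfies either $\kappa(y)\leq|y-z|$ or $z\in B(y,\kappa(y))$. Hence
$\kappa(y)\leq|y-z|+A\kappa(z)$, and so
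$d_\kappa(z,x)\geq\log\big(1+\frac{|x-z|}{A\kappa(z)}\big)$.
\end{proof}

\section{Bounds on the diagonal}\label{diag-sec}

The function $\rho$ in \eqref{rho} is positive, because $\Delta\varphi$ is
continuous. If $\rho(z)$ is finite, then $\Delta\varphi\leq\rho(z)^{-2}$ on the
open ball $B(z,\rho(z))$.

\begin{lem}\label{diagonal}
Suppose that $\rho(z)<+\infty$, and let $b:\C^n\to\R$ be continuous, with
$|b-b(z)|\leq1$ on $B:=B(z,\rho(z))$. Then
\[
K_{\varphi+b}(z,z)\leq e^{5/2}\,\frac{n!}{\pi^n}\,
\frac{e^{2\varphi(z)+2b(z)}}{\rho(z)^{2n}}.
\]
\end{lem}

\begin{proof}
Put $q(x):=|x-z|^2/(2n\rho(z)^2)$. On $B$ we have $q\leq\frac12$ and
$\Delta q=2\rho(z)^{-2}\geq2\Delta\varphi$. If $h\in A^2(\varphi+b)$ is not
zero, then $\log|h|^2+q-2\varphi$ is subharmonic on $B$, and so is its
exponential. Therefore
\[
|h(z)|^2e^{-2\varphi(z)}\leq\frac1{|B|}\int_B|h|^2e^{q-2\varphi}
\leq\frac{e^{5/2+2b(z)}}{|B|}\,\|h\|_{\varphi+b}^2.
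\]
Since $|B|=\pi^n\rho(z)^{2n}/n!$, the claim follows from the minimality in
\eqref{extremal}.
\end{proof}

\section{From diagonal to off-diagonal bounds}\label{key-sec}

\begin{prop}\label{key}
Assume that $\Box_\varphi$ is $\kappa^{-1}$-coercive. Let $b:\C^n\to\R$ be
bounded and Lipschitz, with $\kappa|\dbar b|\leq\delta<1$ almost everywhere, and
put $C_\delta:=\frac{1+\delta^2}{1-\delta^2}$. Then
\[
|K_\varphi(z,w)|^2\leq C_\delta^2\,K_{\varphi+b}(z,z)\,K_{\varphi-b}(w,w)
\qquad\forall z,w\in\C^n.
\]
\end{prop}

\begin{proof}
Let $k:=K_\varphi(\cdot,z)$, and let $g$ be the orthogonal projection of
$e^{2b}k$ onto $A^2(\varphi+b/2)$ in $L^2(\varphi+b/2)$. Since $b$ is bounded,
$g\in A^2(\varphi)$. Put
\[
u:=e^{b}k,\qquad v:=e^{-b}g.
\]
For every $h\in A^2(\varphi)$ we have
$(u-v,h)_\varphi=(e^{2b}k-g,h)_{\varphi+b/2}=0$. Moreover $k$ and $g$ are
holomorphic and $b$ is Lipschitz, so $u-v\in\D_0(\dbar)$ and
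\begin{equation}\label{flip}
\dbar(u-v)=(u+v)\,\dbar b.
\end{equation}
Lemma \ref{hormander} now gives $\|u-v\|_\varphi\leq\delta\|u+v\|_\varphi$.
Squaring and expanding, we get
\[
\|u\|_\varphi^2+\|v\|_\varphi^2\leq2C_\delta\operatorname{Re}(v,u)_\varphi.
\]
But $(v,u)_\varphi=(g,k)_\varphi=g(z)$, and $\|g\|_{\varphi+b}=\|v\|_\varphi$.
By \eqref{extremal},
\[
\|u\|_\varphi^2+\|v\|_\varphi^2
\leq2C_\delta\sqrt{K_{\varphi+b}(z,z)}\,\|v\|_\varphi
\leq C_\delta^2K_{\varphi+b}(z,z)+\|v\|_\varphi^2.
\]
Thus $\|k\|_{\varphi-b}^2=\|u\|_\varphi^2\leq C_\delta^2K_{\varphi+b}(z,z)$. To
conclude, apply \eqref{extremal} to $k$ at the point $w$, with the weight
$\varphi-b$.
\end{proof}

\section{Pointwise bounds for weighted Bergman kernels}\label{main-sec}

\begin{thm}\label{main}
Let $\varphi:\C^n\to\R$ be $C^2$, let $\rho$ be given by \eqref{rho}, and let
$\kappa:\C^n\to(0,+\infty)$ be such that:
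\begin{enumerate}
\item $\kappa$ is a radius function with constant $A$,
\item $\kappa\geq\rho$ everywhere,
\item $\Box_\varphi$ is $\kappa^{-1}$-coercive.
\end{enumerate}
Then
\[
|K_\varphi(z,w)|\leq\frac{21\,n!}{\pi^n}\,e^{\varphi(z)+\varphi(w)}\,
\frac{e^{-d_\kappa(z,w)/A}}{\rho(z)^n\rho(w)^n}\qquad\forall z,w\in\C^n.
\]
In particular, \eqref{old} holds with $C=21\,n!/\pi^n$ and $\eps=1/A$.
\end{thm}

\begin{proof}
Fix $z$ and $w$, and take $b$ from Lemma \ref{distance}. Proposition \ref{key}
applies with $\delta=\frac12$, for which $C_\delta=\frac53$. Since
$\rho\leq\kappa$, Lemma \ref{diagonal} applies to $b$ at $z$ and to $-b$ at $w$.
Together they give
\[
|K_\varphi(z,w)|\leq\frac53\,e^{5/2}\,\frac{n!}{\pi^n}\,
\frac{e^{\varphi(z)+\varphi(w)+b(z)-b(w)}}{\rho(z)^n\rho(w)^n}.
\]
Here $b(z)=0$, $b(w)=d_\kappa(z,w)/A$ and $\frac53e^{5/2}<21$. The last
assertion follows from $\kappa(z)/\rho(z)\geq1$.
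\end{proof}

\end{document}
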